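\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tb}{{\mathbf t}}
\newcommand{\ab}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\Tb}{{\mathbf T}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite rank theorem for elliptic systems]{The finite rank theorem for Toeplitz operators on spaces of solutions of elliptic systems}
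\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Toeplitz operators on the solutions of an arbitrary square elliptic system with real-analytic coefficients, of any order, in any dimension $n\ge2$. We prove that a compactly supported distribution which generates an operator of rank $N$ is supported in at most $N$ points. For measures we also obtain a version without compact support. The case of rank zero solves the linearized Calder\'on problem for potentials, with partial data, on real-analytic Riemannian manifolds. The proof rests on an approximate Cauchy problem with data on the diagonal and on Titchmarsh's convolution theorem.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the finite rank problem for Toeplitz operators acting on solutions of elliptic equations with variable coefficients. Let $P$ be a scalar or matrix elliptic operator in a domain $\Omega$, and let $\Bc$ be the Bergman type space of square integrable solutions of $Pu=0$. The Toeplitz operator $\Tb(F)$ is the compression to $\Bc$ of the multiplication by the symbol $F$. Its sesquilinear form $\int Fu\bar v$ makes sense for measures and distributions as well. A symbol supported in a finite set gives an operator of finite rank. The problem, formulated in this generality by A.~Borichev and G.~Rozenblum \cite{BR}, is to find out whether other symbols can do so.

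For holomorphic functions of one variable and compactly supported measures, D.~Luecking \cite{Lue} proved that they cannot. His theorem was carried over to several complex variables in \cite{Choe}, \cite{RS1}, and to distributions and harmonic functions in \cite{AR}. The Helmholtz equation was treated in \cite{Roz}, \cite{RV} by passing to harmonic functions of fewer variables, which requires dimension at least three. In the Fock space, the compactness of the support was removed in \cite{BR} for functions and in \cite{RS2} for distributions. All these results concern particular equations with constant coefficients. Each proof comes down to the fact that holomorphic functions can be multiplied, through the Stone--Weierstrass theorem in \cite{Lue} and through Wronskians in \cite{BR}. Solutions of a general equation have no such structure.

For variable coefficients, even the case of rank zero is a well-known question. It asks whether products of solutions form a complete system, and for the Laplace--Beltrami operator this is the linearized Calder\'on problem. In Euclidean domains the answer goes back to A.~P.~Calder\'on \cite{Cal}, and with partial data to \cite{DKSU}. It is known on surfaces \cite{GT} and on certain K\"ahler manifolds \cite{GST}. K.~Krupchyk, T.~Liimatainen and M.~Salo \cite{KLS} obtained it for transversally anisotropic manifolds with a real-analytic transversal factor, under a condition on its geodesics. In these problems the unknown $F$ is not analytic, even if the metric is, so it cannot be recovered by analytic continuation from the boundary.

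Here we solve the finite rank problem with compactly supported symbols for \emph{all square elliptic systems with real-analytic coefficients} in dimension $n\ge2$. If the rank is $N$, then the support of the symbol has at most $N$ points (Theorem \ref{main}). There are no conditions on the order, on the multiplicities of the complex characteristics, or on the geometry. A second result, Theorem \ref{main2}, allows noncompact supports and boundary conditions. It covers arbitrary bounded symbols on many unbounded domains. It also shows that on a real-analytic Riemannian manifold the linearized Dirichlet-to-Neumann map determines the potential, even if it is given only on a small part of the boundary and only modulo operators of finite rank.

From Luecking's proof we keep the starting point, the vanishing of determinants of order $N+1$. We touch the support of $F$ from outside at $N+1$ points, as in Holmgren's theorem. Near each of them we represent $ge^{-\lambda\varphi}$, where $g$ is any polynomial and $\varphi$ is a fixed real function, as a sum of products of approximate solutions, with exponentially small errors. The determinant then turns into a product of Laplace transforms, and Titchmarsh's theorem shows that $F$ vanishes near one of the points. Exponential solutions concentrated at a boundary point were used for the linearized Calder\'on problem in \cite{DKSU}, \cite{SU}. Our Lemma \ref{cauchy} is an elementary relative of the microlocal Cauchy--Kovalevskaya theorems of \cite{BS}, \cite{KS}.

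Section 2 describes the setting and the classical facts that we need. The approximate solutions are constructed in Section 3. Section 4 contains the finite rank theorems and their consequences.

\section{Toeplitz operators in spaces of solutions. Symbols and supports}

\subsection{Elliptic systems}
Throughout the paper, $X$ is a connected real-analytic manifold without boundary, of dimension $n\ge2$, and $P$ is an $r\times r$ matrix of differential operators on $X$. In local coordinates,
\[
P=\sum_{|\alpha|\le m}a_\alpha(x)\partial^\alpha,\qquad m\ge1,
\]
where the $a_\alpha$ are real-analytic with complex entries. We assume that $\sum_{|\alpha|=m}a_\alpha(x)\xi^\alpha$ is invertible for real $\xi\ne0$. The functions on which $P$ acts take values in $\C^r$, and $\langle u,v\rangle=\sum u_i\bar v_i$ is the pointwise scalar product. Symbols are scalar.

We use three classical facts, see \cite{Mal} and \cite[Chapter 3]{Nar}.
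\begin{itemize}
\item[(A)] Distributional solutions of $Pu=0$ and of the transposed equation $P^tu=0$ are real-analytic.
\item[(B)] If $X$ is noncompact and $Y\Subset X$ is open, there is a continuous linear operator $G:C_0^\infty(Y)\to C^\infty(Y)$ with $PGf=f$.
\item[(C)] (The Malgrange--Lax theorem.) Let $X$ be noncompact. The union $K$ of a compact set with all relatively compact components of its complement is compact. Every solution of $Pu=0$ near $K$ is a limit of solutions on $X$, in $C^\infty$ on a neighborhood of $K$.
\end{itemize}
To see (B), note that by (A) the adjoint $P^*$ has no nonzero compactly supported solutions. The elliptic estimate and Rellich's lemma give $\|f\|_{L^2}\le C\|P^*f\|_{L^2}$ on $C_0^\infty(Y)$. So $P$ has a bounded right inverse in $L^2(Y)$, and interior regularity applies.

\subsection{Operators and finite rank forms}
With a distribution $F$ we associate the form
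\[
\tb_F(u,v)=F(\langle u,v\rangle).
\]
It is always defined on test functions. If $F$ has compact support, $F\in\Ec'(X)$, it is defined on all functions smooth near $\supp F$. If $F$ is a locally finite complex measure, it is a bounded form on $L^2(|F|)$.

Let $\nu$ be a measure with smooth positive density on $X$. For an open set $\Omega\subset X$ put
\[
\Bc(\Omega,\nu)=\{u\in L^2(\Omega,\nu):Pu=0\text{ in }\Omega\}.
\]
For $F\in L^\infty(\Omega)$, the Toeplitz operator $\Tb(F)$ in this space is the operator whose form is $\tb_{F\nu}$. Here $F$ is extended by zero outside $\Omega$.

A sesquilinear form $\tb$ on a linear space has \emph{rank at most $N$} if
\begin{equation}\label{det}
\det\bigl(\tb(u_j,v_k)\bigr)_{j,k=0}^N=0
\end{equation}
for all $u_j,v_k$ in this space. For the form of a bounded operator this agrees with the usual rank. Property \eqref{det} passes to the closure of the space in any topology in which the form is continuous.

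\subsection{Supports}
Let $K\subset X$ be closed. We call $z\in K$ \emph{accessible} if, in some analytic chart, $z$ lies on the boundary of an open Euclidean ball disjoint from $K$.

\begin{lemma}\label{access}
If a closed set $K\ne X$ has at most $N$ accessible points, then it has at most $N$ points.
\end{lemma}

\begin{proof}
Let $a\in\partial K$ and let $a'\notin K$ be close to $a$. A point of $K$ nearest to $a'$ in a chart is accessible and close to $a$. Thus accessible points are dense in $\partial K$, and $\partial K$ has at most $N$ points. Since $n\ge2$, the set $X\setminus\partial K$ is connected. It is the disjoint union of $X\setminus K\neq\emptyset$ and the interior of $K$, so this interior is empty.
\end{proof}

For $\Phi\in\Ec'(\R)$, let $\widetilde\Phi(\lambda)=\Phi(e^{-\lambda t})$ be its Laplace transform.

\begin{lemma}\label{titch}
Let $\Phi_0,\dots,\Phi_N\in\Ec'(\R)$ be nonzero. If $\prod_j\widetilde\Phi_j(\lambda)=O(e^{-a\lambda})$ as $\lambda\to+\infty$, then $\sum_j\min\supp\Phi_j\ge a$.
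\end{lemma}

\begin{proof}
Put $\Phi=\Phi_0*\dots*\Phi_N$. The entire function $e^{a\lambda}\widetilde\Phi(\lambda)$ has exponential type and is polynomially bounded on the imaginary axis and on the positive half-axis. By the Phragm\'en--Lindel\"of principle in two quadrants, it is polynomially bounded in the right half-plane. The Paley--Wiener--Schwartz theorem gives $\supp\Phi\subset[a,\infty)$. By Titchmarsh's theorem \cite[Theorem 4.3.3]{Hor}, $\min\supp\Phi=\sum_j\min\supp\Phi_j$.
\end{proof}

\section{Approximate solutions with given values on the diagonal}

\subsection{Complex characteristics}
We first reduce the frozen principal symbol to a power of a linear form. The dot denotes the bilinear product in $\C^n$.

\begin{lemma}\label{alg}
Let $P_0$ be an $r\times r$ matrix polynomial on $\C^n$, homogeneous of degree $m\ge1$ and invertible on $\R^n\setminus\{0\}$. There exist a homogeneous matrix polynomial $Q$, a homogeneous scalar polynomial $p$, vectors $\zeta,\theta\in\C^n$ and an integer $\mu\ge1$ such that
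\[
P_0Q=pI,\qquad Q(\zeta)\ne0,\qquad \re\zeta=(0,\dots,0,1),\qquad\theta_n=1,
\]
the vectors $\theta,\bar\theta$ are linearly independent, and
\begin{equation}\label{root}
p(\zeta+\xi)=(1+O(|\xi|))\bigl(\theta\cdot\xi+O(|\xi|^2)\bigr)^\mu,\qquad \xi\to0\text{ in }\C^n.
\end{equation}
\end{lemma}

\begin{proof}
Write $P_0^{-1}=Q/p$ in lowest terms. Then $p$ divides $\det P_0$ and $\deg p=m+\deg Q\ge1$. Let $p=p_1^\mu p_2$, where $p_1$ is irreducible and does not divide $p_2$. Some entry $Q_{ij}$ is not divisible by $p_1$. The homogeneous polynomial $p_1$ has no real or purely imaginary zeros except the origin. In particular, it has positive degree in the last variable.

Consequently $p_1$ is coprime to $s=Q_{ij}\,p_2\,\partial_np_1$, and the ideal generated by $p_1$ and $s$ contains a nonzero polynomial $R$ of the first $n-1$ variables. Choose $\xi'\in\R^{n-1}\setminus\{0\}$ with $R(i\xi')\ne0$, and a zero $\zeta=(i\xi',\zeta_n)$ of $p_1$. Then $s(\zeta)\ne0$ and $\re\zeta_n\ne0$. Dividing $\zeta$ by $\re\zeta_n$, we get $\re\zeta=(0,\dots,0,1)$.

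Put $\theta=\nabla p_1(\zeta)/\partial_np_1(\zeta)$. After $p$ and $Q$ are multiplied by a common constant, \eqref{root} is Taylor's formula. Euler's identity gives $\theta\cdot\zeta=0$. If $\theta$ were real, the real part of this equality would give $\theta_n=0$. So $\theta\neq\bar\theta$, and, since $\theta_n=1$, these vectors are independent.
\end{proof}

\subsection{A Cauchy problem with a large parameter}
Fix integers $d\ge2$ and $M\ge\mu\ge1$, a finite-dimensional normed space $E$, a linear functional $\ell$ on $E$, and $e\in E$ with $\ell(e)=1$. For $Z\in\C^d$ and $\Lambda\ge1$ write $|Z|_1=\sum|Z_j|$ and $D=\Lambda^{-1}\partial_Z$. We consider operators on $E$-valued functions,
\begin{equation}\label{model}
\begin{gathered}
\Lc_0=\ell+R_0,\qquad \Lc_1=D_1^\mu+R_1,\qquad \Lc_2=D_2^\mu+R_2,\\
R_i=\sum_{|\beta|\le M}r_{i\beta}(Z)D^\beta .
\end{gathered}
\end{equation}
The values of $r_{0\beta}$ are functionals on $E$, and those of $r_{1\beta},r_{2\beta}$ are operators in $E$.

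\begin{lemma}\label{cauchy}
There are $\eta,c>0$, independent of $\Lambda$, with the following property. Suppose that all $r_{i\beta}$ are holomorphic and bounded by $\eta$ in the polydisk $\max|Z_j|<2$, and that $\Lc_1\Lc_2=\Lc_2\Lc_1$. Then for every scalar polynomial $g$ there is an $E$-valued polynomial $w$ such that
\begin{align}
|D^\beta w(Z)|&\le C_ge^{\Lambda|Z|_1}&&\text{for all }Z,\beta,\label{c1}\\
|\Lc_1w(Z)|+|\Lc_2w(Z)|&\le C_ge^{-c\Lambda}&&\text{for }|Z|_1\le c,\label{c2}\\
|\Lc_0w(Z)-g(Z)|&\le C_ge^{-c\Lambda}&&\text{for }|Z|_1\le c,\ Z_1=Z_2=0.\label{c3}
\end{align}
The constant $C_g$ depends neither on $\Lambda$ nor on the $r_{i\beta}$.
\end{lemma}

\begin{proof}
For a formal power series $f$ put $\|f\|_k=\max_{|\alpha|\le k}|D^\alpha f(0)|$. Clearly, $\|D^\beta f\|_k\le\|f\|_{k+|\beta|}$. Next,
\[
D^\alpha(Z^\gamma f)(0)=\frac{\alpha!}{(\alpha-\gamma)!}\,\Lambda^{-|\gamma|}D^{\alpha-\gamma}f(0)
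\]
if $\gamma\le\alpha$, and the left-hand side is zero otherwise. Hence $\|Z^\gamma f\|_k\le\|f\|_k$ for $k\le\Lambda$. The sum of the norms of the Taylor coefficients of $r_{i\beta}$ is at most $2^d\eta$. Therefore
\begin{equation}\label{small}
\|R_if\|_k\le C\eta\|f\|_{k+M},\qquad k\le\Lambda.
\end{equation}

For $i=1,2$ put $A_i=D_i^\mu$, and let $J_i$ be $\Lambda^\mu$ times the $\mu$-fold integration in $Z_i$ from zero. Thus $J_i$ shifts the array $(D^\alpha f(0))$ by $\mu$ steps in the index $\alpha_i$. We have $A_iJ_i=I$, and $\pi_1=I-J_1A_1$ keeps the terms with $\alpha_1<\mu$. Both $J_1$ and $\pi_1$ commute with $A_2$. Let $\pi_0$ keep the terms with $\alpha_1=\alpha_2=0$. None of $J_1,J_2,\pi_0,\pi_1$ increases $\|\cdot\|_k$.

Define the \emph{defect} $f=(f_0,f_1,f_2)$ of a series $w$ by
\[
f_0=\pi_0(\Lc_0w-g),\qquad f_1=\Lc_1w,\qquad f_2=\Lc_2w,
\]
and put $\|f\|_k=\max_i\|f_i\|_k$. The identity $\Lc_2f_1=\Lc_1f_2$ reads
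\[
A_2f_1-A_1f_2=R_1f_2-R_2f_1.
\]
So the series $v=J_1f_1+\pi_1J_2f_2+f_0e$ satisfies
\[
\pi_0\ell(v)=f_0,\qquad A_1v=f_1,\qquad A_2v=f_2+J_1(R_1f_2-R_2f_1).
\]
It follows that the defect of $w-v$ is
\[
f'=-\bigl(\pi_0R_0v,\ R_1v,\ R_2v+J_1(R_1f_2-R_2f_1)\bigr).
\]
Since $\|v\|_k\le(2+|e|)\|f\|_k$, estimate \eqref{small} allows us to fix $\eta$ so that
\[
\|f'\|_k\le\tfrac12\|f\|_{k+M},\qquad k\le\Lambda.
\]

Start with $w=0$. All seminorms of its defect are at most $\max_\alpha|\partial^\alpha g(0)|$. Make $s=\lfloor\Lambda/(2M)\rfloor$ corrections as above, and put $k_0=\lfloor\Lambda/2\rfloor$. Since $k_0+sM\le\Lambda$, the successive defects satisfy
\[
\|f^{(j)}\|_{k_0}\le C_g2^{-j},\qquad 0\le j\le s.
\]
Summing the corrections, we see that the resulting series satisfies $\|w^{(s)}\|_{k_0}\le C_g$. Let $w$ be its Taylor polynomial of degree $k_0$. Then $|D^\alpha w(0)|\le C_g$ for all $\alpha$, which gives \eqref{c1}.

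The Taylor terms of the defect of $w$ of degree at most $k_0-M$ are those of $f^{(s)}$. Their sum is bounded by $C_g2^{-s}e^{\Lambda|Z|_1}$. By \eqref{c1}, the whole defect is bounded by $C_ge^\Lambda$ for $|Z|_1\le1$. By Cauchy's inequality, its homogeneous part of degree $k$ is bounded by $C_ge^\Lambda|Z|_1^k$. For $|Z|_1\le e^{-4}$, the sum of these parts over $k>k_0-M$ is at most $C_ge^{-\Lambda}$. This proves \eqref{c2} and \eqref{c3} with $c=\min(e^{-4},(\log2)/(4M))$.
\end{proof}

\subsection{Kernels concentrated at an accessible point}
By a \emph{kernel in} an open set $V$ we mean a finite sum
\[
W(x,y)=\sum_i u_i(x)v_i(y)^*,\qquad u_i,v_i\in C_0^\infty(V),
\]
which is an $r\times r$ matrix function on $X\times X$. We write
\[
P_xW=\sum_i(Pu_i)(x)v_i(y)^*,\qquad \bar P_yW=\sum_iu_i(x)(Pv_i)(y)^*.
\]
So $P_x$ acts on $x$ and the first matrix index, while $\bar P_y$, the operator with conjugate coefficients, acts on $y$ and the second index. Note that $\tr W(x,x)=\sum\langle u_i,v_i\rangle(x)$.

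We say that a family of smooth functions is $O(e^{a\lambda})$ \emph{on an open set} if each derivative satisfies this estimate on each compact subset as $\lambda\to+\infty$.

\begin{proposition}\label{kernels}
Let $z$ be an accessible point of a closed set $K$, let $V$ be a neighborhood of $z$, and let $0<\sigma<1$. There exist a chart around $z$ contained in $V$, a real test function $\chi$ in this chart with $\chi(z)=1$, a real smooth function $\varphi$ in the chart with $\varphi(z)=0$, and an open set $U\supset K$ with the following property. For every polynomial $g$ of the coordinates there are kernels $W_\lambda$ in $V$, defined for large $\lambda$, such that
\begin{align}
W_\lambda&=O(e^{\sigma\lambda})&&\text{on }U\times U,\label{k1}\\
P_xW_\lambda,\ \bar P_yW_\lambda&=O(e^{-\lambda})&&\text{on }U\times U,\label{k2}\\
\tr W_\lambda(x,x)-\chi^2ge^{-\lambda\varphi}&=O(e^{-\lambda})&&\text{on }U.\label{k3}
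\end{align}
\end{proposition}

\begin{proof}
Choose analytic coordinates in which $z=0$ and $x_n\ge-C|x|^2$ on $K$ near $0$. Apply Lemma \ref{alg} to the principal symbol $P_0$ of $P$ at $0$. We shall choose a small $\e>0$, then a small $\delta>0$ depending on $\e$, and then let $\lambda\to\infty$. Put
\[
\kappa=\e^{3/2},\qquad \Lambda=\kappa\lambda,\qquad D=\Lambda^{-1}\partial.
\]

\emph{Step 1. The phase.} Dilate the coordinates by the factor $1/\delta$. For small $\delta$ the new ball $|x|<2$ lies in $V$, and $x_n\ge-C\delta|x|^2$ on $K$ there. In the new coordinates,
\[
\delta^mP=\sum_\alpha\delta^{m-|\alpha|}a_\alpha(\delta x)\partial^\alpha .
\]
Hence the coefficients of $L=\delta^mP\,Q(\partial)$ differ from those of $p(\partial)I$ by $O(\delta)$, uniformly on any fixed ball in $\C^n$. Set
\[
q(x)=\sum_{j<n}(x_j-\theta_jx_n)^2,\qquad \psi(x)=\zeta\cdot x+\e q(x).
\]
Then $\theta\cdot\nabla q=0$. For real $x$ we have $\re\psi\ge x_n-C\e x_n^2+\e|x|^2/2$. Considering the cases $x_n\ge0$ and $x_n<0$ separately, we obtain, for small $\e$ and $\delta/\e$,
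\begin{equation}\label{phase}
\re\psi(x)\ge\e|x|^2/4,\qquad x\in K,\ |x|\le1.
\end{equation}

\emph{Step 2. Conjugation.} We have $e^{\lambda\psi}\partial\, e^{-\lambda\psi}=-\lambda(\zeta+\e\nabla q-\kappa D)$. Write operators in the form $\sum b_\beta(x)D^\beta$, and call $\sum b_\beta(x)\xi^\beta$ the full symbol. Commuting $\kappa D$ with $\nabla\psi$ produces terms of size $O(\lambda^{-1})$. So the operator
\[
\Lc=(-\kappa)^{-\mu}(-\lambda)^{-\deg p}e^{\lambda\psi}Le^{-\lambda\psi}
\]
has the full symbol
\[
(-\kappa)^{-\mu}p(\zeta+\e\nabla q(x)-\kappa\xi)I+\kappa^{-\mu}O(\delta+\lambda^{-1}).
\]
Here and in the rest of this step, estimates are uniform for $x,\xi$ in fixed complex balls. By \eqref{root} and $\theta\cdot\nabla q=0$, the first term equals
\begin{equation}\label{symb}
(1+O(\e))\bigl(\theta\cdot\xi+O(\e^2/\kappa)\bigr)^\mu I=(\theta\cdot\xi)^\mu I+O(\e^{1/2}).
\end{equation}
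Similarly, the full symbol of $\mathcal Q=(-\lambda)^{-\deg Q}e^{\lambda\psi}Q(\partial)e^{-\lambda\psi}$ is $Q(\zeta)+O(\e+\lambda^{-1})$. By Cauchy's inequality in $\xi$, the same error bounds hold for the individual coefficients.

\emph{Step 3. The Cauchy problem.} Let $E$ be the space of $r\times r$ matrices, and put
\[
\gamma=\tr Q(\zeta)Q(\zeta)^*>0,\qquad \ell(w)=\gamma^{-1}\tr\bigl(Q(\zeta)wQ(\zeta)^*\bigr),\qquad e=I.
\]
On $E$-valued functions of $(x,y)\in\C^{2n}$ define
\[
\Lc_1=\Lc_x,\qquad \Lc_2=\bar\Lc_y,\qquad \Lc_0w=\gamma^{-1}\tr(\mathcal Q_x\bar{\mathcal Q}_yw).
\]
Conjugate coefficients, and also $\bar\psi$, are continued holomorphically from real $y$. The operators $\Lc_1$ and $\Lc_2$ commute, since they act on different variables and different indices.

As $\theta$ and $\bar\theta$ are independent, the plane spanned by $(\theta,0)$ and $(0,\bar\theta)$ meets the diagonal $x=y$ only at the origin. Hence there are linear coordinates $Z$ in $\C^{2n}$, depending only on $\theta$, such that
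\[
\partial_{Z_1}=\theta\cdot\partial_x,\qquad \partial_{Z_2}=\bar\theta\cdot\partial_y,\qquad Z_1=Z_2=0\ \text{ on the diagonal}.
\]
In these coordinates our operators have the form \eqref{model}, with $M=2\deg p$. The numbers $\eta,c$ in Lemma \ref{cauchy} do not depend on $\e,\delta,\lambda$. By Step 2, the hypothesis of that lemma holds if $\e$ is small, then $\delta$ is small, and $\lambda$ is large. Let $w$ be the polynomial that it provides for $g=g(x)$.

Fix $C_0$ with $|Z|_1\le C_0(|x|+|y|)$, and put $\rho=\min(1,c/(4C_0))$. Choose $\chi$ supported in $|x|<\rho$ and equal to $1$ for $|x|\le\rho/2$. Define
\[
W_\lambda=\frac{\chi(x)\chi(y)}{\gamma\lambda^{2\deg Q}}\,Q(\partial_x)\bar Q(\partial_y)\bigl[e^{-\lambda\psi(x)-\lambda\bar\psi(y)}w(x,y)\bigr].
\]
This is a kernel in $V$, because $w$ is a polynomial. Moreover,
\[
\tr W_\lambda(x,x)=\chi(x)^2e^{-2\lambda\re\psi(x)}(\Lc_0w)(x,x).
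\]

\emph{Step 4. Estimates.} Put $h(x)=-\re\psi(x)+C_0\kappa|x|$ and $b=2C_0^2\e^2$. By \eqref{phase}, on $K\cap\{|x|\le\rho\}$ we have
\[
h(x)\le-\e|x|^2/4+C_0\kappa|x|\le C_0^2\kappa^2/\e<b.
\]
If also $|x|\ge\rho/2$, then $h(x)\le-\e\rho^2/16+C_0\kappa\rho<-c\kappa$ for small $\e$. Let $U$ be the complement in $X$ of the compact set
\[
\{|x|\le\rho,\ h\ge b\}\cup\{\rho/2\le|x|\le\rho,\ h\ge-c\kappa\}.
\]
Then $U\supset K$, and $U$ does not depend on $g$.

By \eqref{c1}, each derivative of $W_\lambda$ is bounded by $C\lambda^ke^{\lambda h(x)+\lambda h(y)}$ for some $k$. So $W_\lambda=O(e^{3b\lambda})$ on $U\times U$.

The terms of $P_xW_\lambda$ in which $\chi(x)$ is differentiated satisfy the same pointwise bound, and on their support in $U\times U$ we have $h(x)<-c\kappa$. The remaining term is a constant times a power of $\lambda$ times
\[
\chi(x)\chi(y)\bar Q(\partial_y)\bigl[e^{-\lambda\psi(x)-\lambda\bar\psi(y)}\Lc_1w\bigr].
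\]
On its support $|Z|_1\le c/2$, so \eqref{c2} holds there for all derivatives, by Cauchy's inequality. Since $-\re\psi\le h$, we obtain $P_xW_\lambda=O(e^{(3b-c\kappa)\lambda})$ on $U\times U$. The same bound holds for $\bar P_yW_\lambda$. By \eqref{c3}, it also holds on $U$ for $\tr W_\lambda(x,x)-\chi^2ge^{-2\lambda\re\psi}$.

Finally, put $a=c\kappa/2$. Since $b/a=O(\e^{1/2})$, we may assume that $3b\le\sigma a$. Replacing $\lambda$ by $\lambda/a$ and setting $\varphi=2a^{-1}\re\psi$, we arrive at \eqref{k1}--\eqref{k3}.
\end{proof}

\section{The finite rank theorem}

We begin with a statement about test functions, from which both of our theorems follow. A sesquilinear form on $C_0^\infty(X)$ will be called \emph{supported in} $U$ if it is given by a matrix distribution on $X\times X$ whose support lies in $U\times U$.

\begin{proposition}\label{local}
Let $F$ be a distribution on $X$, and let $K\ne X$ be a closed set with $\partial K\subset\supp F\subset K$. Suppose that for every open $U\supset K$ there are forms $\ab,\bb$ supported in $U$ such that the form
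\begin{equation}\label{corr}
\tb_F(u,v)+\ab(Pu,v)+\bb(u,Pv)
\end{equation}
has rank at most $N$ on $C_0^\infty(X)$. Then $K$ has at most $N$ points.
\end{proposition}

\begin{proof}
Otherwise, by Lemma \ref{access}, $K$ has distinct accessible points $z_0,\dots,z_N$. They lie in $\partial K\subset\supp F$. Take pairwise disjoint neighborhoods $V_j$ of these points and apply Proposition \ref{kernels} to each, with $\sigma=1/(2N+2)$. We obtain $\chi_j,\varphi_j,U_j$. Put $U=\bigcap U_j$, and take the corresponding forms $\ab,\bb$.

Choose $f_0\in C_0^\infty((-\sigma,\sigma))$ with $f_0(0)=1$. The distribution $\chi_j^2(f_0\circ\varphi_j)F$ is nonzero and has compact support in a chart. Hence it does not annihilate some polynomial $g_j$. Define $\Phi_j\in\Ec'(\R)$ by
\[
\Phi_j(f)=F\bigl(\chi_j^2g_j\,(f\circ\varphi_j)\bigr).
\]
Then $\Phi_j(f_0)\ne0$, and therefore
\begin{equation}\label{less}
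\sum_{j=0}^N\min\supp\Phi_j<(N+1)\sigma=\tfrac12.
\end{equation}
Let $W_j=W_{j,\lambda}$ be the kernels corresponding to $g_j$.

Write \eqref{det} for the form \eqref{corr}, with $u_j,v_j\in C_0^\infty(V_j)$, and expand the determinant. Since $\tb_F(u_j,v_k)=0$ for $j\ne k$, we obtain an identity
\begin{equation}\label{expand}
\prod_{j=0}^N\tb_F(u_j,v_j)=\sum\pm\,(\text{products of $N+1$ factors}).
\end{equation}
In each product every $u_j$ and every $v_k$ occurs once, and at least one factor is $\ab(Pu_j,v_k)$ or $\bb(u_j,Pv_k)$. Such a product is the value of a fixed distribution, with support in $U^{2N+2}$, on the tensor product of the functions $u_j(x_j)v_j(y_j)^*$, with $P_x$ or $\bar P_y$ applied to one of them.

By linearity we may substitute $W_j$ for $u_jv_j^*$ in \eqref{expand}. The supports of the $W_j$ stay in a fixed compact set, on which our distributions have finite order. By \eqref{k1} and \eqref{k2}, each term on the right becomes $O(e^{-\lambda+N\sigma\lambda})$. Thus
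\[
\prod_{j=0}^NF\bigl(\tr W_j(x,x)\bigr)=O(e^{-\lambda/2}).
\]
Each factor here is $O(e^{\sigma\lambda})$ and, by \eqref{k3}, equals $\widetilde\Phi_j(\lambda)+O(e^{-\lambda})$. So $\prod_j\widetilde\Phi_j(\lambda)=O(e^{-\lambda/2})$. By Lemma \ref{titch}, this contradicts \eqref{less}.
\end{proof}

\subsection{Symbols with compact support}

\begin{theorem}\label{main}
Let $P$ be a square elliptic system with real-analytic coefficients on a connected noncompact real-analytic manifold $X$ of dimension $n\ge2$, and let $F\in\Ec'(X)$. If $\tb_F$ has rank at most $N$ on the space of solutions of $Pu=0$ in $X$, then $\supp F$ has at most $N$ points.

Thus $\tb_F$ has finite rank if and only if $F$ is a finite combination of point masses and their derivatives, and $\tb_F=0$ only if $F=0$.
\end{theorem}

\begin{proof}
Let $K$ be the union of $\supp F$ with the relatively compact components of its complement. It is compact, and $\partial K\subset\supp F$. By (C), $\tb_F$ has rank at most $N$ on the solutions defined near $K$.

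Given an open $U\supset K$, choose an open $Y$ with $K\subset Y\Subset U$ and a function $\omega\in C_0^\infty(Y)$ equal to $1$ near $K$. With $G$ as in (B), put
\begin{equation}\label{Pi}
\Pi u=u-G(\omega Pu),\qquad u\in C_0^\infty(X).
\end{equation}
Then $P\Pi u=(1-\omega)Pu$ vanishes near $K$. So the form $\tb_F(\Pi u,\Pi v)$ has rank at most $N$. It equals \eqref{corr} with
\begin{equation}\label{ab}
\ab(f,v)=-\tb_F(G(\omega f),v),\qquad \bb(u,f)=-\tb_F(\Pi u,G(\omega f)).
\end{equation}
These forms are continuous, and they vanish if either argument vanishes near $\supp\omega$. By the Schwartz kernel theorem they are supported in $U$, and Proposition \ref{local} applies.

Conversely, if $\supp F$ is finite, then $\tb_F(u,v)$ depends only on finitely many Taylor coefficients of $u$, so its rank is finite.
\end{proof}

The theorem applies to every space whose closure, in $C^\infty$ near $\supp F$, contains the solutions on $X$. We give two instances.

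\begin{corollary}
Let $X$ be noncompact, let $\Omega\Subset X$ be open, and let $F\in L^\infty(\Omega)$. If $\Tb(F)$ has finite rank in $\Bc(\Omega,\nu)$, then $F=0$.
\end{corollary}

\begin{proof}
Solutions on $X$ restrict to elements of $\Bc(\Omega,\nu)$, and $F\nu\in\Ec'(X)$.
\end{proof}

\begin{corollary}
Let $n\ge2$ and $F\in\Ec'(\R^n)$. The integral operator with kernel $\widehat F(s-s')$ on the unit sphere has finite rank if and only if $\supp F$ is finite.
\end{corollary}

\begin{proof}
The kernel is the value of $\tb_F$ on a pair of plane waves. The expansion in spherical harmonics shows that the waves $e^{is\cdot x}$, $|s|=1$, span a dense subspace of the solutions of $\Delta u+u=0$ in $C^\infty(\R^n)$.
\end{proof}

This is the finite rank theorem for the Herglotz space of \cite{RV}, now including the plane.

\subsection{Symbols without compact support}
For a measure, the compactness of the support can be replaced by a gap in it, if the solutions are allowed to have sources in the gap. For a space $\Sc$ of smooth functions on $X$ and an open set $B$, put
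\[
\Sc(B)=\{u\in\Sc:Pu\in C_0^\infty(B)\}.
\]
Growth conditions or boundary conditions may be included in the choice of $\Sc$.

\begin{theorem}\label{main2}
Let $F$ be a locally finite complex measure on $X$ that vanishes in a nonempty connected open set $B$. Let $\Sc$ be a linear space with
\[
C_0^\infty(X)\subset\Sc\subset C^\infty(X)\cap L^2(|F|).
\]
Suppose that there is a linear operator $G:C_0^\infty(X)\to\Sc$, continuous into $L^2(|F|)$, with $PGf=f$. If $\tb_F$ has rank at most $N$ on $\Sc(B)$, then $F$ is a combination of at most $N$ point masses.
\end{theorem}

\begin{proof}
Let $Y$ be the component of $X\setminus\supp F$ containing $B$, and put $K=X\setminus Y$. Then $\partial K\subset\supp F\subset K\ne X$.

We show, by the usual duality argument, that $\Sc(B)$ is dense in $\Sc(Y)$ in the seminorm of $L^2(|F|)$. Let $h\in L^2(|F|)$ be orthogonal to $\Sc(B)$. The formula $k(f)=(Gf,h)$, with the scalar product of $L^2(|F|)$, defines a distribution $k$ that vanishes in $B$. If $u\in\Sc(Y)$, then $u-GPu\in\Sc(B)$, so
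\[
(u,h)=k(Pu).
\]
For $u\in C_0^\infty(Y)$ the left-hand side is zero, whence $P^tk=0$ in $Y$. By (A), $k=0$ in $Y$. The last formula now gives $(u,h)=0$ for all $u\in\Sc(Y)$, as required.

Thus $\tb_F$ has rank at most $N$ on $\Sc(Y)$. Given an open $U\supset K$, take $\omega\in C^\infty(X)$ equal to $1$ near $K$, with $\supp\omega\subset U$. The operator \eqref{Pi} maps $C_0^\infty(X)$ into $\Sc(Y)$, and the forms \eqref{ab} are supported in $U$. It remains to apply Proposition \ref{local}.
\end{proof}

\begin{corollary}\label{unb}
Suppose that the equation $Pu=f$ has a solution in $L^2(X,\nu)$ for every test function $f$. Let $\Omega$ be any open set that is not dense in $X$, and let $F\in L^\infty(\Omega)$. If $\Tb(F)$ has finite rank in $\Bc(\Omega,\nu)$, then $F=0$.
\end{corollary}

\begin{proof}
Take $\Sc=C^\infty(X)\cap L^2(X,\nu)$ and a ball $B$ disjoint from $\Omega$. Let $Gf$ be the solution of minimal norm. It is smooth by elliptic regularity, and $G$ is continuous into $L^2(X,\nu)$ by the closed graph theorem. Elements of $\Sc(B)$ restrict to elements of $\Bc(\Omega,\nu)$. So Theorem \ref{main2} applies to the measure $F\nu$, which has no atoms.
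\end{proof}

\begin{corollary}\label{calderon}
Let $\Omega$ be a relatively compact domain with smooth nonempty boundary in a real-analytic Riemannian manifold of dimension $n\ge2$. Let $\Gamma\subset\partial\Omega$ be open and nonempty, and let $F\in L^1(\Omega)$. Suppose that the form $\int_\Omega Fu\bar v\,d\mathrm{vol}$ has finite rank on the harmonic functions in $C^\infty(\overline\Omega)$ whose boundary values are supported in $\Gamma$. Then $F=0$.
\end{corollary}

\begin{proof}
Enlarge $\Omega$ to a smooth relatively compact domain $X$ by pushing outward a small piece of the boundary, compactly contained in $\Gamma$. Take a ball $B\subset X\setminus\overline\Omega$ and extend $F$ by zero. Let $P$ be the Laplace--Beltrami operator, let $\Sc$ consist of the functions in $C^\infty(\overline X)$ vanishing on $\partial X$, and let $G$ be the Dirichlet Green operator of $X$. Functions in $\Sc(B)$ are harmonic in $\Omega$, and their values on $\partial\Omega$ are supported in $\Gamma$. Apply Theorem \ref{main2} to $F\,d\mathrm{vol}$.
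\end{proof}

The form in Corollary \ref{calderon} is, for bounded $F$, the derivative at $t=0$ of the Dirichlet-to-Neumann form of $-\Delta+tF$, restricted to $\Gamma$. So the case of rank zero is the linearized Calder\'on problem with partial data.

\begin{remark}
Theorem \ref{main} fails for $n=1$, for compact $X$, and for general overdetermined systems such as $\nabla u=0$. In these cases the space of solutions is finite-dimensional.
\end{remark}

\begin{remark}
One cannot take $\Omega=X$ in Corollary \ref{unb}. Let $X=\C$, $P=\bar\partial$, and let $\nu$ have density $(1+|z|^2)^{-2}$. The Cauchy transform of a test function belongs to $L^2(\nu)$, but $\Bc(\C,\nu)$ consists of constants; see \cite{BLY} for the description of all finite-dimensional spaces of this kind with subharmonic weights. Thus the theorem of \cite{BR} on the whole plane depends on the weight, and it is not contained in our results.
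\end{remark}

\begin{remark}
The analyticity of the coefficients is used for unique continuation and, in an essential way, in estimate \eqref{small}, which is needed for Taylor coefficients of order comparable with $\Lambda$. Our proof does not cover equations whose coefficients are merely smooth.
\end{remark}

\end{document}
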